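\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand\NN{\mathbb N}
\newcommand\M{\mathcal M}
\newcommand\F{\mathcal F}
\newcommand\A{\mathfrak A}
\newcommand\rS{\mathrm S}
\newcommand\rD{\mathrm D}
\newcommand\rE{\mathrm E}
\newcommand\rP{\mathrm P}
\newcommand\rQ{\mathrm Q}
\newcommand\rU{\mathrm U}
\newcommand\rg{\mathrm g}
\newcommand\ro{\mathrm o}
\newcommand\dom{\operatorname{Dom}}
\newcommand\Pspace{\textup{\textsc{Pspace}}}
\newcommand\Expspace{\textup{\textsc{Expspace}}}
\newcommand\Nexp{\textup{\textsc{Nexptime}}}
\newcommand\coNexp{\textit{co}-\Nexp}

\title{One Machine Encoding for the Mints Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

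\begin{document}

\begin{abstract}
Schubert, Urzyczyn, and Zdanowski showed that intuitionistic provability of
$(\forall,\to)$-formulas is undecidable at level $\Delta_2$ of the Mints
hierarchy, \Expspace-complete at level $\Sigma_1$, and \coNexp-complete for
$\Sigma_1$ formulas of bounded arity. We give a short proof. The three lower
bounds come from a single axiom scheme describing a Turing Machine, and are
verified with Kripke models. The upper bounds come from grounding.
\end{abstract}
\maketitle

\section{Introduction}

Implication and the universal quantifier form the core of the logics
implemented in proof assistants, so one would like to know how hard it is to
find constructive proofs in this language. In classical logic such questions
are sorted by quantifier prefix~\cite{BGG}. An intuitionistic formula need not
have a prenex equivalent. However, each of its quantifiers still occurs
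positively or negatively, and counting alternations of these signs yields the
classes $\Sigma_n$, $\Pi_n$, and $\Delta_n$ of the \emph{Mints hierarchy}.

The class $\Pi_1$ is decidable, by a theorem of Mints~\cite{Mints} reproved
for $(\forall,\to)$ by Dowek and Jiang~\cite{DJ}. With all connectives
present, $\Pi_2$ is undecidable by the work of Orevkov~\cite{Orevkov}. For the
language $(\forall,\to)$, Schubert, Urzyczyn, and Zdanowski~\cite{SUZ}
obtained the following results.
\begin{itemize}
\item[A.] For $n\geq1$, each of the classes $\Sigma_n$ and $\Pi_n$ contains a
formula not equivalent to any formula of the other.
\item[B.] Provability in $\Delta_2$ is undecidable, even over a fixed finite
monadic signature.
\item[C.] Provability in $\Sigma_1$ is \Expspace-complete.
\item[D.] For every $r\geq1$, provability in $\Sigma_1$ with predicates of
arity at most $r$ is \coNexp-complete.\footnote{The degenerate case $r=0$ is
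propositional logic, which is \Pspace-complete~\cite{Statman}.}
\item[E.] Over any finite signature, provability in $\Sigma_1$ is in \coNexp.
\end{itemize}
Their three lower bounds use three computational devices: deterministic
tilings, branching tilings, and bus machines, whose \Expspace-hardness is
imported from~\cite{Urzyczyn}. Each encoding needs its own analysis of long
normal proofs, and one more analysis justifies the passage to monadic
predicates. Part~A is deduced from a theorem of Rosen~\cite{Rosen}. The only
other route to any of B--D that we know is the equivalence between
arity-bounded $\Sigma_1$ and answer set programming~\cite{SU}. It reuses the
monadic translation of~\cite{SUZ} and gives D through the known complexity of
stable models.

We prove all of A--E from textbook facts, with one encoding and without
inspecting normal proofs. A tape is kept as two linked lists, so a machine step
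creates one cell and copies nothing. This takes a single axiom per instruction
and a supply of names for new cells. A binary counter supplies the names in C
and~D, and generalization supplies them in~B. For a machine without existential
choices the encoding has a \emph{classical} countermodel whenever the input is
not accepted. One lemma turns it into a monadic Kripke countermodel, and this
settles both B and the lower bound in~D.

Several ingredients are borrowed. From~\cite{SUZ} we take the use of an
assumption $(\forall x\,\rD(x))\to\rg$ to produce fresh variables, the formulas
$\rU_1(x_1)\to\cdots\to\rU_d(x_d)\to\ro$ standing for tuples, and the idea of
bounding the depth of a refutation by maximality. Simulating a relation by
monadic predicates at additional worlds is Kripke's trick~\cite{Kripke62}; see
Rybakov and Shkatov~\cite[Lemma~3.3]{RS} for a version in positive
intuitionistic logic. We combine it with negation relative to an atom, as
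in~\cite{Friedman}, and with finite partial maps as in set-theoretic forcing.
Assumptions serve as memory in~\cite{Statman,Bonner}. Treating a tape as two
stacks and coding numbers by tuples of bits are standard, and the latter is also
done in~\cite{SUZ}. Lemma~\ref{small} is a selective filtration through
worlds maximal for refuting an atom, which are familiar from the study of
disjunction-free logic~\cite{Urquhart,RHJ}. The proof of A is in the manner of
Chandra and Harel~\cite{CH}.

Section~\ref{sec:prel} fixes notation and proves A, which is not needed later.
Section~\ref{sec:mach} gives the encoding. Section~\ref{sec:delta} proves~B,
Section~\ref{sec:sigma} proves~C, and Section~\ref{sec:arity} proves D and~E.

\section{Preliminaries}\label{sec:prel}

Formulas are built from atoms by $\to$, which associates to the right,
and~$\forall$. There is no equality and the only terms are variables; free
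variables play the role of constants. A formula is \emph{universal} if it has
the form $\forall\vec x\,\psi$ with $\psi$ quantifier-free and $\vec x$
possibly empty. \emph{Monadic} means of arity at most one. (A nullary
predicate can be traded for a unary one applied to a fixed fresh variable.)

The symbol $\vdash$ denotes derivability in intuitionistic predicate logic,
which is conservative over the rules for $\to$ and~$\forall$. A judgment
$\psi_1,\ldots,\psi_j\vdash\varphi$ is identified with the formula
$\psi_1\to\cdots\to\psi_j\to\varphi$. Substituting formulas for predicates
preserves derivability.

Our \emph{Kripke models} have constant domains, and elements of the domain are
used as their own names. A model is a partially ordered set of worlds with a
relation $w\Vdash\alpha$ between worlds and atoms that persists upwards. One
puts $w\Vdash\varphi\to\psi$ if every $v\geq w$ forcing $\varphi$ forces
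$\psi$, and $w\Vdash\forall x\,\varphi$ if $w$ forces all instances
of~$\varphi$. Then forcing of every formula persists upwards.

Besides the undecidability of the halting problem, we use these facts.
\begin{itemize}
\item If $\Gamma\vdash\varphi$ then every world forcing $\Gamma$
forces~$\varphi$. Every unprovable propositional formula fails in a finite
Kripke model~\cite{Kripke65}.
\item Intuitionistic propositional logic is in \Pspace~\cite{Ladner,Statman}.
\item \Expspace{} equals alternating time $2^{n^{O(1)}}$~\cite{CKS}.
\end{itemize}

\subsection{The Mints hierarchy}

The class $\Sigma_0=\Pi_0$ consists of the quantifier-free formulas. With
$\alpha$ ranging over atoms, the higher classes are given by
\begin{align*}
\Sigma_{n+1}&::=\alpha\mid\Pi_n\mid\Pi_{n+1}\to\Sigma_{n+1},\\
\Pi_{n+1}&::=\alpha\mid\Sigma_n\mid\Sigma_{n+1}\to\Pi_{n+1}\mid
\forall x\,\Pi_{n+1},
\end{align*}
and $\Delta_n=\Sigma_n\cap\Pi_n$. Thus a judgment with a quantifier-free
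conclusion is in $\Sigma_1$ if its assumptions are universal. It is in
$\Delta_2$ if its assumptions are in $\Sigma_1\cup\Pi_1$.

\begin{thm}\label{strict}
For $n\geq1$, each of $\Sigma_n$ and $\Pi_n$ contains a formula, with one
binary and one nullary predicate, that is not even classically equivalent to a
formula of the other class.
\end{thm}

\begin{proof}
We argue classically, in directed graphs with edge relation~$\rE$. The nullary
atom $\rg$ and all other predicates are false. Put
\[
\varphi_0(x)=\rE(x,x),\qquad
\varphi_{n+1}(x)=\forall y\,(\rE(x,y)\to\varphi_n(y)\to\rg).
\]
Then $\varphi_n\in\Pi_n$, and its negation $\varphi_n\to\rg$ is in~$\Sigma_n$.
Let $T_0$ be a single root with a loop, and $F_0$ one without. Let $T_{n+1}$
have a root with edges to the roots of $\aleph_0$ copies of~$F_n$, and obtain
$F_{n+1}$ by changing one of these copies into~$T_n$. By induction, $\varphi_n$
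is true at the root of $T_n$ and false at the root of~$F_n$.

Every $\Sigma_n$ formula is equivalent to an \emph{$\exists_n$ formula}: a
prenex formula with $n$ alternating, possibly empty, blocks of quantifiers, the
first existential. So it suffices to prove the following claim and to take $G$
empty.

\emph{Let $G[K]$ consist of a graph $G$, a disjoint rooted graph $K$, and edges
from some fixed vertices of $G$ to the root of~$K$. Consider an $\exists_n$
formula whose parameters lie in $G$ or, if $n>0$, at that root. If it is true in
$G[T_n]$ then it is true in $G[F_n]$.}

For $n=0$ this is clear. Let an $\exists_{n+1}$ formula $\exists\vec x\,\psi$
be true in $G[T_{n+1}]$, and fix witnesses for its first block~$\vec x$. One of
the copies of $F_n$ contains no witness. Changing it into $T_n$ gives
$G[F_{n+1}]$. If $\neg\psi$ became true then, by the induction hypothesis, it
would remain true after changing $T_n$ back into~$F_n$. Hence $\psi$ still
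holds.
\end{proof}

\section{Machines and formulas}\label{sec:mach}

\subsection{Machines}

A \emph{configuration} is a triple $(q,u,v)$ of a state and two infinite words,
the two halves of the tape read outwards from the head. A \emph{machine} has
finitely many states, letters, and \emph{instructions}. Instructions are of two
kinds, where $X$ is a set of state--letter pairs:
\begin{itemize}
\item $(R,q,a,X)$ applies to $(q,u,av)$, with \emph{outcomes} $(p,bu,v)$ for
$(p,b)\in X$;
\item $(L,q,a,X)$ applies to $(q,au,v)$, with outcomes $(p,u,bv)$ for
$(p,b)\in X$.
\end{itemize}
A configuration \emph{accepts within $k+1$ steps} if all outcomes of some
applicable instruction accept within $k$ steps; none accepts within $0$ steps.
It \emph{accepts} if it does so within some number of steps. A word $w$ is
accepted if $(q_0,\square^\omega,w\square^\omega)$ accepts, where $q_0$ is the
initial state and $\square$ is the blank. The machine is \emph{branching} if at
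most one instruction applies to each configuration.

These are just alternating Turing Machines scanning the first letter of~$v$.
An ordinary move to the right is an $R$-step. A move to the left is an $R$-step
followed by two $L$-steps that use auxiliary states and keep the letters
unchanged. For each scanned letter, an existential state has one instruction
per transition, and a universal state has one instruction listing all
transitions. An accepting state has an instruction with $X=\varnothing$, and a
rejecting state has none.

Hence some branching machine accepts an undecidable language. Every language in
\Expspace{} is the language of an \emph{exponential} machine, one that accepts
each accepted word $w$ within $2^{|w|^{O(1)}}$ steps. For a language in
\coNexp{} this machine can be taken to be branching: in a nondeterministic
machine for the complement, make all states universal and exchange acceptance
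with rejection.

\subsection{The encoding}

Fix a machine $\M$ and an input $w=a_m\ldots a_1$. We treat the numbers
$0,1,2,\ldots$ as distinct variables, every letter as a binary predicate, and
every state as a ternary one. There is one more binary predicate~$\rS$, for
successor. Read $a(y,z)$ as ``cell $y$ holds $a$ and points to cell~$z$''. Read
$q(t,x,y)$ as ``the machine accepts from state $q$ when the halves of the tape
begin at cells $x$ and $y$, and $t$ is the first unused cell''.

The \emph{axiom} of an instruction $(R,q,a,\{(p_1,b_1),\ldots,(p_j,b_j)\})$ is
the universal closure of
\[
\rS(t,s)\to a(y,z)\to\bigl(b_1(t,x)\to p_1(s,t,z)\bigr)\to\cdots\to
\bigl(b_j(t,x)\to p_j(s,t,z)\bigr)\to q(t,x,y).
\]
For an $L$-instruction, exchange the last two arguments of $q$ and of
each~$p_i$. Put
\[
H_0=\{\square(0,0),\ a_1(1,0),\ \ldots,\ a_m(m,m-1)\},\qquad
\gamma_0=q_0(m+1,0,m),
\]
and let $\Gamma$ consist of $H_0$ and the axioms of all instructions. All
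formulas in $\Gamma$ are universal.

A \emph{store of length $t$} is a set $H=\{c_i(i,n_i)\mid i<t\}$, where the
$c_i$ are letters and $n_i\leq i$. Following the pointers from cell $i$ spells
an infinite word $[i]=c_i[n_i]$. A \emph{position} is a pair $(H,\gamma)$ of a
store of some length $t$ and a \emph{goal} $\gamma=q(t,x,y)$ with $x,y<t$. It
represents the configuration $(q,[x],[y])$, and we apply the terminology for
configurations to positions. In particular, $(H_0,\gamma_0)$ represents the
initial configuration.

Directly from the definitions, an instruction applies to a position
$(H,\gamma)$ with a store of length $t$ if and only if its axiom has an instance
\begin{equation}\label{inst}
\rS(t,t+1)\to\alpha\to(\beta_1\to\gamma_1)\to\cdots\to(\beta_j\to\gamma_j)
\to\gamma\qquad\text{with }\alpha\in H.
\end{equation}
This instance is unique, since $\gamma$ determines $t,x,y$, and then $H$
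determines~$z$. The pairs $(H\cup\{\beta_i\},\gamma_i)$ are positions
representing the outcomes.

\begin{lem}\label{yes}
If $\M$ accepts $w$ within $k$ steps then
\[
\Gamma,\ \rS(m+1,m+2),\ \ldots,\ \rS(m+k,m+k+1)\vdash\gamma_0 .
\]
\end{lem}

\begin{proof}
We show by induction on $k$ that if $(H,\gamma)$ accepts within $k$ steps, and
$H$ has length $t$, then
$\Gamma,H,\rS(t,t+1),\ldots,\rS(t+k-1,t+k)\vdash\gamma$. Take the
instance~\eqref{inst} for an instruction whose outcomes accept within $k-1$
steps. Its first two premises are assumptions, and the others follow from the
induction hypothesis.
\end{proof}

\begin{lem}\label{no}
Suppose that $\M$ does not accept $w$. Then $\Gamma\vdash\gamma_0$ has a Kripke
countermodel with domain $\NN$ in which $\rS$ is everywhere
$\{(t,t+1)\mid t\in\NN\}\cup\{(0,0)\}$. If $\M$ is branching, it has a
classical countermodel with the same domain and the same~$\rS$.
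\end{lem}

\begin{proof}
Grow a tree of non-accepting positions upwards from the root $(H_0,\gamma_0)$.
A node gets one child for each applicable instruction, namely a non-accepting
outcome $(H\cup\{\beta_i\},\gamma_i)$. The nodes are the worlds. Besides the
prescribed $\rS$-atoms, a node forces the letter atoms in its store, and all
state atoms except its own goal and the goals of its descendants. This is
persistent, and the root forces $H_0$ but not~$\gamma_0$.

Suppose that a node forces all premises of an instance of an axiom, but not the
conclusion~$\gamma$. Moving up the tree, we may assume that the node is
$(H,\gamma)$, with $H$ of length~$t$. As $t>0$, the first premise is
$\rS(t,t+1)$, and the second premise belongs to~$H$. So the instance
is~\eqref{inst}. The corresponding child forces some $\beta_i$ but
not~$\gamma_i$, contradicting the premise $\beta_i\to\gamma_i$.

If $\M$ is branching, the tree is a path. Declare a letter atom true when it is
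in some store on the path, and a state atom false when it is a goal on the path.
The same argument applies. A false conclusion $\gamma$ is the goal of a node
$(H,\gamma)$. A true second premise $a(y,z)$ belongs to $H$, because $y<t$ and
the stores form a chain. The child then makes some $\beta_i$ true and
$\gamma_i$ false.
\end{proof}

\section{Undecidability for $\Delta_2$}\label{sec:delta}

\subsection{A monadic translation}

Take fresh unary predicates $\rD,\rU_1,\rU_2,\ldots$, a nullary
predicate~$\rg$, and a nullary predicate $\ro_\rP$ for each predicate $\rP$ of
the source language. Source predicates are assumed to have positive arity. For
$\alpha=\rP(x_1,\ldots,x_d)$ put
\[
\overline\alpha=\rU_1(x_1)\to\cdots\to\rU_d(x_d)\to\ro_\rP,\qquad
\alpha^*=\overline\alpha\to\rg .
\]
Let $\varphi^*$ be the result of replacing each atom $\alpha$ in $\varphi$
by~$\alpha^*$. This is a substitution, so it preserves derivability. It maps
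universal formulas to monadic universal formulas.

If $\rg$ is read as falsity, then
$\forall y\,(\forall x\,(\rS(y,x)^*\to\rg)\to\rg)$ says that everything has a
successor. This formula contains an alternation of quantifiers. We therefore cut
it into a $\Pi_1$ half and a $\Sigma_1$ half:
\[
\Theta=\bigl\{\ \forall yx\,\bigl((\rS(y,x)^*\to\rg)\to\rD(x)\bigr),\quad
(\forall x\,\rD(x))\to\rg\ \bigr\}.
\]
Classically $\Theta$ says too much, namely that one $x$ is a successor of
every~$y$. In a Kripke model, however, $x$ may be a name whose value has not yet
been chosen. We let $\rD(x)$ mean ``$x$ is defined''.

\begin{lem}\label{mon}
Let $\Phi$ be a finite set of universal formulas and $\gamma$ an atom. If
$\Phi\vdash\gamma$ has a classical countermodel $\A$ then
$\Phi^*\nvdash\gamma^*$. If moreover every element of $\A$ has an
$\rS$-successor, and some element is its own successor, then
$\Phi^*,\Theta\nvdash\gamma^*$.
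\end{lem}

\begin{proof}
We define a Kripke model whose domain is the set of all variables. It has two
kinds of worlds.
\begin{itemize}
\item An \emph{assignment} is a finite partial map $f$ from variables to~$\A$.
It forces the atoms $\rD(x)$ with $x\in\dom f$, and no others.
\item There is a \emph{leaf} $e_\alpha$ for each source atom
$\alpha=\rP(x_1,\ldots,x_d)$. It forces $\rU_1(x_1),\ldots,\rU_d(x_d)$, all
$\ro_\rQ$ with $\rQ\neq\rP$, all $\rD(x)$, and $\rg$, and no other atoms.
\end{itemize}
Assignments are ordered by inclusion, leaves are maximal, and $f<e_\alpha$ holds
when $\alpha$ is true in $\A$ under some extension of~$f$. Every formula
$\varphi^*$ ends with $\rg$, so it is forced at all leaves. We claim that, for
quantifier-free $\varphi$ with all variables in $\dom f$,
\begin{equation}\label{truth}
f\Vdash\varphi^*\quad\text{if and only if}\quad
\varphi\text{ is true in $\A$ under }f .
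\end{equation}
Let $\varphi$ be an atom $\alpha$. The only world forcing all premises of
$\overline\alpha$ but not its conclusion is~$e_\alpha$. If $\alpha$ is false
under $f$, then $f$ forces $\overline\alpha$ and not $\rg$, so
$f\nVdash\alpha^*$. If $\alpha$ is true under $f$, then no extension of $f$
forces $\overline\alpha$, so $f\Vdash\alpha^*$. The induction step for
implication holds because leaves force the conclusion, and extending $f$ changes
the truth value of neither side.

Let $f_0$ assign to the free variables of $\Phi,\gamma$ their values in the
countermodel. By~\eqref{truth}, $f_0\nVdash\gamma^*$. Let $\varphi$ be a
quantifier-free instance of a member of $\Phi$, and write
$\varphi^*=\sigma_1\to\cdots\to\sigma_j\to\rg$. If $f_0\nVdash\varphi^*$ then
some assignment $f\supseteq f_0$ forces all the~$\sigma_i$. Extend it to all
variables of~$\varphi$. The extension still forces the $\sigma_i$ and not
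$\rg$, although it makes $\varphi$ true. This contradicts~\eqref{truth}. So
$f_0\Vdash\Phi^*$, which proves the first statement.

It remains to check $\Theta$. Only leaves force $\forall x\,\rD(x)$, and they
force~$\rg$. For the other formula, fix $y$ and $x$, and consider a world not
forcing $\rD(x)$. It is an assignment $f$ undefined at~$x$. If $y\in\dom f$,
extend $f$ by sending $x$ to a successor of~$f(y)$. Otherwise send both $x$
and~$y$, which may coincide, to an element that is its own successor.
By~\eqref{truth} the extension forces $\rS(y,x)^*$. It does not force $\rg$, so
$f\nVdash\rS(y,x)^*\to\rg$, as required.
\end{proof}

\subsection{The reduction}

\begin{thm}\label{undec}
Provability in $\Delta_2$ is undecidable over a fixed finite monadic signature.
\end{thm}

\begin{proof}
Fix a branching machine $\M$ with an undecidable language. The judgment
$\Gamma^*,\Theta\vdash\gamma_0^*$ is in $\Delta_2$, and its monadic signature
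does not depend on~$w$. If $\M$ does not accept $w$, it is unprovable by
Lemmas~\ref{no} and~\ref{mon}.

Suppose that $\M$ accepts $w$, and let
\[
\Psi_k=\Gamma^*\cup\Theta\cup\{\overline{\gamma_0}\}\cup
\{\rS(t,t+1)^*\mid m<t\leq m+k\}.
\]
By Lemma~\ref{yes} and substitution, $\Psi_k\vdash\rg$ for some~$k$. If $k>0$,
put $t=m+k$. Then $\Psi_{k-1}\vdash\rS(t,t+1)^*\to\rg$, so the first formula of
$\Theta$ gives $\Psi_{k-1}\vdash\rD(t+1)$. The variable $t+1$ is not free in
$\Psi_{k-1}$, whence $\Psi_{k-1}\vdash\forall x\,\rD(x)$. The second formula
of $\Theta$ now gives $\Psi_{k-1}\vdash\rg$. Repeating this we reach
$\Psi_0\vdash\rg$, that is, $\Gamma^*,\Theta\vdash\gamma_0^*$.
\end{proof}

\begin{rem}
The theorem also holds for sentences. Let $\sigma$ be the universal closure of
the formula $H_0^*\vdash\gamma_0^*$, and let $\mathrm h$ be a new nullary atom.
Our judgment is provable if and only if the closed $\Delta_2$ judgment
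$(\Gamma-H_0)^*,\Theta,\sigma\to\mathrm h\vdash\mathrm h$ is. (For ``if'',
substitute $\sigma$ for~$\mathrm h$.)
\end{rem}

\section{\Expspace-completeness for $\Sigma_1$}\label{sec:sigma}

\subsection{The lower bound}

Let $\M$ be exponential, with time bound $k$ on input~$w$. Choose $n$,
polynomial in $m$, so that $m+k+1<2^n$. Multiply all arities by~$n$. In $\Gamma$
and $\gamma_0$, replace each bound variable by $n$ bound variables, and each
number by its $n$ binary digits, written with two free variables $\mathtt0$
and~$\mathtt1$. Finally, add the $n$ assumptions
\begin{equation}\label{succ}
\forall\vec z\ \ \rS(\vec z\,\mathtt0\mathtt1^i,\ \vec z\,\mathtt1\mathtt0^i),
\qquad 0\leq i<n,\quad|\vec z\,|=n-i-1 .
\end{equation}
Their instances over $\{\mathtt0,\mathtt1\}$ are exactly the codes of the atoms
$\rS(t,t+1)$ with $t+1<2^n$. Denote the resulting judgment by
$\widehat\Gamma\vdash\widehat\gamma$. Its assumptions are universal, and it is
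computable from $w$ in logarithmic space.

\begin{lem}\label{bin}
The machine $\M$ accepts $w$ if and only if
$\widehat\Gamma\vdash\widehat\gamma$. If $\M$ is branching and does not accept
$w$, this judgment has a classical countermodel.
\end{lem}

\begin{proof}
If $\M$ accepts $w$, the derivation in Lemma~\ref{yes} uses only the rules for
$\to$ and instantiation by numbers below~$2^n$. It can be written in binary,
with the $\rS$-atoms supplied by~\eqref{succ}. Otherwise, restrict the domain of
the countermodel from Lemma~\ref{no} to the numbers below~$2^n$. This preserves
universal formulas. Read in binary, the result is a countermodel for
$\widehat\Gamma\vdash\widehat\gamma$ with domain $\{\mathtt0,\mathtt1\}$.
\end{proof}

\subsection{The upper bound}\label{sec:ground}

Let $\varphi$ be a $\Sigma_1$ formula of length~$\ell$. Let $V$ be the set of
its free variables, or a singleton if there are none. Write $\psi^V$ for the
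result of replacing each quantifier in $\psi$ by a conjunction over~$V$. We
regard $\varphi^V$ as a propositional formula. Its length is
$2^{O(\ell\log\ell)}$.

\begin{lem}\label{ground}
The following are equivalent:
\begin{enumerate}
\item[(a)] $\varphi$ is unprovable;
\item[(b)] $\varphi^V$ is unprovable;
\item[(c)] $\varphi$ fails in a finite Kripke model with domain~$V$.
\end{enumerate}
\end{lem}

\begin{proof}
A quantified formula implies the conjunction of its instances. By simultaneous
induction, we get $\pi\vdash\pi^V$ for $\pi\in\Pi_1$ and $\sigma^V\vdash\sigma$
for $\sigma\in\Sigma_1$. So (a) implies~(b). A finite countermodel for
$\varphi^V$ can be read as a model with domain~$V$, in which $\varphi$ and
$\varphi^V$ are forced at the same worlds. So (b) implies~(c). Finally, (c)
implies (a) by soundness.
\end{proof}

\begin{thm}\label{expspace}
Provability in $\Sigma_1$ is \Expspace-complete.
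\end{thm}

\begin{proof}
Hardness is Lemma~\ref{bin}. For membership, by Lemma~\ref{ground}, run a
polynomial space algorithm for propositional logic on~$\varphi^V$.
\end{proof}

\section{Arity-bounded $\Sigma_1$}\label{sec:arity}

\subsection{The lower bound}

No further construction is needed.

\begin{lem}\label{hard}
Provability in monadic $\Sigma_1$ is \coNexp-hard.
\end{lem}

\begin{proof}
Let $\M$ be exponential and branching. The judgment
$\widehat\Gamma^*\vdash\widehat\gamma^{\,*}$ is monadic and has universal
assumptions and a quantifier-free conclusion. If $\M$ accepts $w$, it is
provable by Lemma~\ref{bin} and substitution. Otherwise it is unprovable by
Lemmas~\ref{bin} and~\ref{mon}.
\end{proof}

\subsection{Small countermodels}

Keep the notation of Section~\ref{sec:ground}. Let $\F$ consist of all formulas
obtained from subformulas of $\varphi$ by substituting elements of $V$ for the
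free variables. Let $N$ be the number of atoms in~$\F$.

\begin{lem}\label{small}
If $\varphi$ is unprovable then it fails in a Kripke model with domain $V$ and
at most $|\F|^N$ worlds.
\end{lem}

\begin{proof}
Take the finite countermodel of Lemma~\ref{ground}. Call a world
\emph{critical for} $\psi\in\F$ if it is maximal among the worlds not
forcing~$\psi$. A world critical for $\psi\to\vartheta$ forces $\psi$ and is
critical for~$\vartheta$. A world critical for $\forall x\,\psi$ is critical for
an instance of~$\psi$. Hence each critical world is critical for an atom
in~$\F$. Distinct comparable worlds cannot be critical for the same atom, so a
chain of critical worlds has at most $N$ elements.

Select a world critical for~$\varphi$. Then, for each selected world $v$ and
each $\psi\in\F$ not forced at $v$, select one world $v'\geq v$ critical
for~$\psi$. Every selected world is reached from the first by fewer than $N$
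strictly increasing steps. So at most $\sum_{i<N}|\F|^i\leq|\F|^N$ worlds are
selected.

Deleting all other worlds does not change the forcing of formulas of $\F$ at
selected worlds. This follows by induction on formulas, where the only case
that is not immediate is an implication not forced at~$v$. There the selected
$v'\geq v$ critical for it forces the premise and not the conclusion.
\end{proof}

\begin{thm}\label{conexp}
For every $r\geq1$, provability of $\Sigma_1$ formulas with predicates of arity
at most $r$ is \coNexp-complete. In particular, provability in $\Sigma_1$ over
any finite signature is in \coNexp.
\end{thm}

\begin{proof}
Hardness is Lemma~\ref{hard}. We have $|\F|\leq\ell^{\ell+1}$ and
$N\leq\ell^{r+1}$, so the model of Lemma~\ref{small} has
$2^{O(\ell^{r+2}\log\ell)}$ worlds. To recognize unprovability in \Nexp, guess
such a model and compute the forcing relation on $\F$ by induction on formulas.
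\end{proof}

\section{Conclusion}

Theorems~\ref{strict}, \ref{undec}, \ref{expspace}, and~\ref{conexp} establish
A--E. The same argument bears on a question at the end of~\cite{SUZ}, namely
whether the bound in E can be lowered to \Pspace. In the translation of
Section~\ref{sec:delta}, write $\rU(c_i,x)$ for $\rU_i(x)$, where the $c_i$ are
distinct fresh variables. The proofs of Lemmas~\ref{mon} and~\ref{hard} are
unchanged. For a fixed machine accepting a \coNexp-complete language, the
reduction then uses one binary predicate and finitely many nullary ones. So the
bound in E is attained, and it cannot be lowered to \Pspace{} unless
$\Pspace=\Nexp$.

\end{document}
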